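\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\w}[1]{\mathsf{#1}}

\begin{document}

\title[Irreducible reductions of spin representations]{On irreducible reductions of spin representations in characteristic at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$ be a prime. We ask which simple modules of the Sergeev superalgebra, and hence which spin representations of the symmetric and alternating groups, remain irreducible in characteristic $p$. We give an explicit list which contains all of them. The list is shown to be exact for partitions with no part divisible by $p$, and more generally outside one explicit subfamily. That subfamily is not settled here, but it is reduced to $(p-1)/2$ staircase partitions.
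\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Three questions have guided the study of Hecke algebras of symmetric groups and their cyclotomic analogues. One first constructs the simple modules for generic parameters \cite{AK}. One then decides when the algebra is semisimple \cite{Ar}. Finally, when it is not, one asks which of the generic simple modules remain simple. For symmetric groups in odd characteristic, the answer to the third question was conjectured by James and Mathas and proved by Lyle \cite{Ly} and Fayers \cite{F1,F2}.

For cyclotomic Hecke-Clifford and Sergeev superalgebras the first two questions are now settled. Extending \cite{JN,N}, Shi and Wan \cite{SW} constructed the simple modules for separate parameters, and conjectured that separateness is necessary for semisimplicity. This was proved by Li and Shi \cite{LS}, after partial results in \cite{CW,Sh}.

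The third question is open already for the Sergeev superalgebra itself. There it asks which spin representations of the double covers $\tilde{\mathfrak S}_n$ and $\tilde{\mathfrak A}_n$ remain irreducible modulo $p$. Wales \cite{Wa} treated the basic and second basic spin representations. Fayers \cite{F3} treated $p=2$, and Fayers and Morotti \cite{FM} treated $p=3$. For RoCK blocks of abelian defect the answer can be read from \cite{FKM}. We know of no classification for any $p\geq5$. This article gives one for all such primes, up to finitely many explicit cases for each prime and the partitions which depend on them.

We now describe the result. Let $\la$ be a strict partition, let $h(\la)$ be its number of parts, and let $h_p(\la)$ be the number of parts divisible by $p$. Let $S(\la)$ be a reduction modulo $p$ of the simple module labelled by $\la$. We call $\la$ \emph{homogeneous} if all composition factors of $S(\la)$ are isomorphic. For $x>0$ put $\chi(x)=1$ if $x$ is a part of $\la$ and $\chi(x)=0$ otherwise. Extend $\chi$ to $\Z$ by $\chi(-x)=1-\chi(x)$, so that $\chi(0)=\frac12$, and set
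\[
\eta_r(u)=\chi(u)-\chi(u-rp)\qquad(r\geq1).
\]

\begin{defn}
(1) $\la$ is \emph{tight} if $h_p(\la)\leq1$ and, for every $r$, the sequence $(\eta_r(u))_{u\geq rp/2}$ has no negative term before a positive term. A tight partition is \emph{heavy} if two of its parts have sum $3p$.

(2) $\la$ is \emph{separated}, with \emph{leading runner} $a$ ($0<a<p$), if no part is $\equiv-a\pmod p$, and the least positive integer $\equiv a$ which is not a part exceeds every part $\not\equiv a$. Replacing the parts $\equiv a$ by $a,a+p,a+2p,\dots$ gives a strict partition $\nu$, and $\la=\nu+p\alpha$ for a partition $\alpha$.

(3) A partition is \emph{$p$-Carter} if, in each of its columns, all hook lengths have the same $p$-adic valuation.
\end{defn}

Lemma \ref{bounds} shows that a heavy partition has the part $p$. It also describes the tight partitions with $h_p=0$. Take a $p$-bar core, list the $b<p/2$ for which it has no part $\equiv\pm b$, and adjoin the parts $b$ and $p-b$ for the largest few of these $b$. Write $\delta_n=(n,n-1,\dots,1)$.

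\begin{thm}\label{main}
Let $p\geq5$ and let $\la$ be a strict partition with $h_p(\la)\leq1$.
\begin{enumerate}
\item If $\la$ is homogeneous, then one of the following holds:
\begin{itemize}
\item[(a)] $\la=(mp)$ for some $m\geq1$;
\item[(b)] $\la=\nu$ is tight;
\item[(c)] $\la=\nu+p\alpha$ is separated, $\nu$ is tight and $\alpha$ is $p$-Carter.
\end{itemize}
\item Conversely, $\la$ is homogeneous in case (a), and in cases (b) and (c) when $\nu$ is not heavy. In particular the condition in (1) is necessary and sufficient when $h_p(\la)=0$.
\item The converse holds for all heavy $\nu$ if and only if $\delta_n$ is homogeneous for $3p/2<n<2p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{groups}
Let $p\geq5$ and $n\geq4$. An irreducible spin representation of $\tilde{\mathfrak S}_n$ (resp.\ $\tilde{\mathfrak A}_n$) labelled by $\la$ remains irreducible modulo $p$ if and only if $\la$ is homogeneous and either $h_p(\la)=0$, or $h_p(\la)=1$ and $n-h(\la)$ is odd (resp.\ even). Thus every irreducible reduction occurs in the list of Theorem \ref{main}(1), and the list is exact apart from the heavy case.
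\end{cor}

We have not been able to decide the $(p-1)/2$ staircases in Theorem \ref{main}(3), so the classification remains conditional in the heavy case. All other assertions are unconditional.

Several ingredients come from earlier work. Extremal induction and restriction, and the comparison of ladders in Lemma \ref{ladder}, follow \cite{FL,FM}. Lemma \ref{face} is a form of the cuspidal decomposition of \cite{KR,TW}, and the head and socle argument in Lemma \ref{product} follows \cite{KKKO}. The Carter condition enters through a theorem of Kleshchev \cite{K2}. The main new steps are the description of the tight partitions, a test obtained by reducing $\mathfrak q(N)$-modules with shifted weights, and the factorization in Theorem \ref{factor}.

The paper is arranged as follows. Section 2 collects notation and known results. Section 3 gives the tests for homogeneity. Sections 4, 5 and 6 treat restricted, separated and general partitions, in that order. Section 7 completes the proofs.

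Throughout, $\K$ is an algebraically closed field of characteristic $p=2\ell+1\geq5$. We put $I=\{0,\dots,\ell\}$, and all congruences are modulo $p$.

\section{Preliminary}

\subsection{Some basics about Sergeev superalgebras}
Let $\mathfrak H_n$ be the affine Sergeev superalgebra over $\K$, with generators $s_k,x_k,c_k$ as in \cite[\S5.1]{SW}. The Sergeev superalgebra is $\mathcal Y_n=\mathfrak H_n/\langle x_1\rangle$. A module means a finite dimensional supermodule on which each $x_k^2$ has eigenvalues in $\{i(i+1)\mid i\in I\}$. Its character is $\ch M=\sum_{\mathbf i\in I^n}(\dim M_{\mathbf i})\,\mathbf i$, where $M_{\mathbf i}$ is the generalized eigenspace. The $\mathbf i$ which occur are the \emph{words} of $M$.

The content of a word is an element of the root lattice of type $A^{(2)}_{2\ell}$, and $\langle i,\cdot\rangle$ denotes the pairing with the $i$th simple coroot. Let $\eps_i(M)$ (resp.\ $\eps_i^*(M)$) be the largest $r$ such that a word of $M$ ends (resp.\ begins) with $i^r$. For irreducible $M$ and $N$, let $M\circledast N$ be an irreducible summand of $M\boxtimes N$, and let $M\circ N$ be the module induced from it. We use the following facts from \cite{BK1} and \cite[Part II]{K1}.

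\begin{itemize}
\item[(S1)] The irreducible characters are linearly independent. Induction corresponds to the shuffle product $*$. An irreducible module has type $\mathtt Q$ exactly when its words contain an odd number of zeros. Irreducible modules are self-dual, and the dual of $M\circ N$ is $N\circ M$.
\item[(S2)] Let $L(i)$ be the irreducible module with word $i$. Then $L(i^r)=L(i)\circ\dots\circ L(i)$ is irreducible. If $M$ is irreducible and $\eps_i(M)=r$, the words ending in $i^r$ give the irreducible module $\tilde e_i^rM\circledast L(i^r)$. If $N$ is irreducible and $\eps_i(N)=0$, then $N\circ L(i^r)$ has irreducible head $\tilde f_i^rN$, which is its only composition factor with $\eps_i=r$. The same holds on the left with $\eps_i^*$.
\item[(S3)] An irreducible $M$ factors through the cyclotomic quotient of dominant weight $\Lambda$ if and only if $\eps^*_j(M)\leq\langle j,\Lambda\rangle$ for all $j$. In that case the largest $r$ for which $\tilde f_i^rM$ also does so is $\varphi_i(M)=\eps_i(M)+\langle i,\Lambda-\cont M\rangle$. Cyclotomic $i$-induction applied $\varphi_i(M)$ times gives a multiple of $\tilde f_i^{\varphi_i(M)}M$, and one more application gives $0$.
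\end{itemize}

A nonzero nonnegative real combination of irreducible characters is called \emph{effective}. It is \emph{homogeneous} if only one irreducible character occurs.

\subsection{Some combinatorics}
A partition $\mu$ is \emph{$p$-strict} if only multiples of $p$ are repeated. It is \emph{restricted} if moreover $\mu_r-\mu_{r+1}\leq p$ for all $r$, with strict inequality when $p\mid\mu_r$. We use unshifted diagrams. The node $(r,c)$ has \emph{residue} $i\in I$ if $c\equiv i+1$ or $c\equiv-i$. Its \emph{height} is $c+pr$. Nodes of equal height form a \emph{ladder}, except that the heights $kp$ and $kp+1$ together form one ladder. Ladders are ordered by height. Moving all nodes of $\la$ as far down their ladders as possible gives a restricted partition $\la^R$.

For strict $\kappa\subseteq\la$, let $[\la/\kappa]$ be the sum of the residue words of all chains of strict partitions from $\kappa$ to $\la$. Put $[\la]=[\la/\emptyset]$. By the construction in \cite{N} or \cite[\S5]{SW}, $\ch S(\la)$ is a positive multiple of $[\la]$, and each $[\la/\kappa]$ is effective.

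A \emph{runner} is a congruence class modulo $p$. For $i\neq0$, an \emph{$i$-window} is a set $\{x,x+1\}\subset\Z$ with $x\equiv i$ or $x\equiv-i-1$. A \emph{$0$-window} is a set $\{kp-1,kp,kp+1\}$. We record a window by its values of $\chi$. Sorting $\chi$ decreasingly (resp.\ increasingly) in every $i$-window gives a strict partition $\la^{-i}$ (resp.\ $\la^{+i}$). We call these operations \emph{moves}.

The nodes of $\la\setminus\la^{-i}$ are the \emph{removable} $i$-nodes, and those of $\la^{+i}\setminus\la$ are the \emph{addable} ones. Their numbers are $\eps_i(\la)$ and $\varphi_i(\la)$, and $\varphi_i(\la)-\eps_i(\la)=\langle i,\Lambda_0-\cont\la\rangle$. If both numbers are positive, we call $i$ a \emph{wall} of $\la$. A move which changes $\la$ and is not at a wall is a \emph{Scopes move}. It reverses every $i$-window, and it is undone by the opposite move. Partitions related by Scopes moves form a \emph{Scopes class}. We call $\la$ \emph{minimal} if no Scopes move makes it smaller.

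\subsection{Branching and regularization}
The irreducible $\mathcal Y_n$-modules $D(\mu)$ are labelled by the restricted partitions of $n$. The labellings of \cite{BK1} and \cite{BK2} agree by \cite{KS}.

\begin{itemize}
\item[(D1)] \cite{BK1} List the addable and removable $i$-nodes of $\mu$, in the $p$-strict sense, from the bottom row upwards. Repeatedly cancel an addable node immediately followed by a removable one. The surviving removable (\emph{normal}) and addable (\emph{conormal}) nodes number $\eps_i(D(\mu))$ and $\varphi_i(D(\mu))$. The maximal powers of $\tilde e_i$ and $\tilde f_i$ remove, respectively add, all of them.
\item[(D2)] \cite{BK4} $D(\la^R)$ is a composition factor of $S(\la)$, and every composition factor $D(\mu)$ has $\mu\trianglelefteq\la^R$.
\item[(D3)] \cite{KS} If $A$ is a normal node of $\mu$ and $\mu\setminus A$ is restricted, then $D(\mu\setminus A)$ is a composition factor of the restriction of $D(\mu)$.
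\end{itemize}

\begin{lem}\label{moves}
Let $\la$ be strict and $i\in I$.
\begin{enumerate}
\item Every composition factor $D$ of $S(\la)$ has $\eps_i(D)\leq\eps_i(\la)$. The composition factors of $S(\la^{-i})$ are the $\tilde e_i^{\eps_i(\la)}D$ for those $D$ which attain equality. The same holds for $\varphi_i$, $\la^{+i}$ and $\tilde f_i$.
\item Moves preserve homogeneity, and homogeneity is constant on Scopes classes.
\item Scopes moves preserve the $p$-bar weight, and moves at a wall decrease it.
\item Moves send restricted partitions to restricted partitions.
\end{enumerate}
\end{lem}
\begin{proof}
Applying $i$-restriction $\eps_i(\la)$ times to $[\la]$ gives a positive multiple of $[\la^{-i}]$, and one more application gives $0$. Induction behaves in the same way. So (1) follows from (S2) and (S3), and (2) follows from (1).

The weight is a positive multiple of $2(\Lambda_0|\gamma)-(\gamma|\gamma)$, where $\gamma=\cont\la$. An $i$-move lowers this number by $(\alpha_i|\alpha_i)\eps_i(\la)\varphi_i(\la)$, which gives (3).

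For (4), consider two consecutive rows. Their difference could become too large only if they end in $i$-windows which differ by $p$. Such windows are sorted in the same direction, and the required inequality then holds after the move.
\end{proof}

\section{Tests for homogeneity}

\subsection{Ladders}
\begin{lem}\label{ladder}
Let $\la$ be homogeneous. No addable $i$-node of $\la$ lies in a later ladder than a removable $i$-node. In particular:
\begin{enumerate}
\item no $0$-window is $(1,0,1)$, so moves do not increase $h_p(\la)$;
\item if $\la$ is restricted, no addable $i$-node lies in a lower row than a removable $i$-node.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\mu=\la^R$. By Lemma \ref{moves}, (D1) and (D2), $(\la^{-i})^R$ is obtained from $\mu$ by removing its normal $i$-nodes, and $(\la^{+i})^R$ by adding its conormal $i$-nodes. So the removable and addable $i$-nodes of $\la$ lie in the same ladders as the normal and conormal $i$-nodes of $\mu$, respectively.

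A normal node lies in a row weakly below every conormal node. Also $\mu_r+pr$ is weakly increasing in $r$, since $\mu$ is restricted. Two consecutive heights have the same residue only if they are in the same ladder. This proves the first assertion. In each of the situations excluded in (1) and (2), the addable node would be in a later ladder.
\end{proof}

\subsection{Faces and products}
\begin{lem}\label{face}
Let $\theta:I\to\Z$ be extended additively to words, and let $M$ be irreducible. Among the prefixes of words of $M$ with maximal $\theta$, choose a shortest one, and let $\gamma$ be its content. Then the words with a prefix of content $\gamma$ give an irreducible module $M_1\circledast M_2$, and this module determines $M$.
\end{lem}
\begin{proof}
Choose an irreducible submodule $M_1\circledast M_2$ of this part of $M$. Then $M$ is a quotient of $M_1\circ M_2$. Nonempty suffixes of words of $M_1$ have $\theta>0$, and prefixes of words of $M_2$ have $\theta\leq0$. Hence the only shuffles with a prefix of content $\gamma$ are the concatenations. The corresponding part of $M_1\circ M_2$ is therefore $M_1\circledast M_2$. As it generates $M_1\circ M_2$, this module has a unique irreducible quotient.
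\end{proof}

\begin{lem}\label{product}
\begin{enumerate}
\item If $X$ and $X'$ are effective and $X*X'$ is homogeneous, then so is $X$.
\item If $M$ and $N$ are irreducible and $\ch(M\circ N)$ is homogeneous, then $M\circ N$ is irreducible.
\item Let $L$ and $Y$ be irreducible, with $\eps_i(Y)=\eps_i^*(Y)=\langle i,\cont Y\rangle=0$. Put $r=\eps_i(L)$ and $L'=\tilde e_i^rL$. If $Y\circ L'$ is irreducible, then so is $Y\circ L$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If irreducible characters $X_1$ and $X_2$ occur in $X$, then $X_1*X'$ and $X_2*X'$ are proportional. The shuffle algebra is a domain, so $X_1=X_2$.

(2) Divide the characters of irreducible modules of type $\mathtt Q$ by $\sqrt2$. Then $\circ$ corresponds exactly to $*$. Choose $i$ with $r+s>0$, where $r=\eps_i(M)$ and $s=\eps_i(N)$. By (S2), the composition factors of $M\circ N$ with $\eps_i=r+s$ correspond, with multiplicities, to those of $\tilde e_i^rM\circ\tilde e_i^sN$. By induction, some composition factor of $M\circ N$ has multiplicity one.

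(3) We may assume $r>0$. As in (2), $Y\circ L$ has exactly one composition factor with $\eps_i=r$, counted with multiplicity. It suffices to show that every irreducible quotient and every irreducible submodule has $\eps_i\geq r$.

A quotient is a quotient of $Y\circ L'\circ L(i^r)$, so it has $\eps_i\geq r$. By duality, an irreducible submodule is a quotient of $L'\circ L(i^r)\circ Y$. So it remains to show that the head of $L(i^r)\circ Y$ is $\tilde f_i^rY$. Apply (S3) with $\langle i,\Lambda\rangle=r-1$ and the other $\langle j,\Lambda\rangle$ large. Then $\varphi_i(Y)=r-1$, so $\eps_i^*(\tilde f_i^rY)\geq r$. Since $\tilde f_i^rY$ is a composition factor of $L(i^r)\circ Y$, it is the head by (S2).
\end{proof}

Let $J\subsetneq I$, and merge overlapping $j$-windows ($j\in J$) into \emph{$J$-windows}. Let $\kappa$ be the smallest strict subpartition of $\la$ such that $\la/\kappa$ has all residues in $J$. Then $[\la/\kappa]$ is a shuffle product with one factor for each $J$-window containing parts of $\la$. Apply Lemma \ref{face} with $\theta=0$ on $J$ and $\theta=1$ elsewhere, and then Lemma \ref{product}(1). We obtain the following.

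\begin{cor}\label{windows}
If $\la$ is homogeneous, then the product of the characters of any two distinct positive $J$-windows is homogeneous.
\end{cor}

\subsection{Contractions}
\begin{lem}\label{contract}
Let $\la$ be strict, and regard it as a set of $N$ nonnegative integers, where $N=h(\la)$ or $N=h(\la)+1$. Suppose that $rp/2\notin\la$ and $rp/2\leq u'<u\leq rp$, and that:
\begin{itemize}
\item $u$ and $rp-u$ both belong to $\la$;
\item neither $u'$ nor $rp-u'$ belongs to $\la$;
\item for $u'<x<u$, exactly one of $x$ and $rp-x$ belongs to $\la$.
\end{itemize}
Let $\mu$ be obtained by replacing $u,rp-u$ with $u',rp-u'$. If $\mu$ is restricted, then $D(\mu)$ is a composition factor of $S(\la)$.

Moreover, $(mp,p-1,\dots,2,1)$ is not homogeneous for $2\leq m<p$.
\end{lem}
\begin{proof}
Put $c=rp/2$. For a partition $\sigma$ write $\sigma-c$ for $(\sigma_1-c,\dots,\sigma_N-c)$. Over $\mathbb C$, the Euler character of $\mathfrak q(N)$ with weight $\la-c$ is a positive multiple of $(x_1\cdots x_N)^{-c}P_\la(x_1,\dots,x_N)$, where $P_\la$ is Schur's $P$-function. Its decomposition is known \cite{PS}; see \cite{Br} for integer weights and \cite{CK} for half-integer weights. We need three facts.
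\begin{itemize}
\item It is a nonnegative combination of irreducible characters.
\item The highest weight $\la-c$ occurs, and under our hypotheses so does $\mu-c$.
\item It is irreducible if no two entries of $\la-c$, equal or distinct, have sum zero.
\end{itemize}

Take a lattice, stable under the hyperalgebra, in the irreducible module of highest weight $\sigma-c$, and reduce it modulo $p$. Since $c\in p\Z_p$, the hyperalgebra in characteristic $p$ has a one dimensional module of weight $(c,\dots,c)$. Tensoring with it gives a $Q(N)$-module $M(\sigma)$ with highest weight $\sigma$; see \cite{BK3}. Thus $P_\la$ is a nonnegative combination of the $\ch M(\sigma)$, and $M(\mu)$ occurs.

By \cite{BK2}, for restricted $\tau$ with $h(\tau)\leq N$, the irreducible $Q(N)$-module of highest weight $\tau$ occurs in $P_\la$ if and only if $D(\tau)$ occurs in $S(\la)$. The first assertion follows.

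Now let $\la=(mp,p-1,\dots,1)$, $N=p+1$ and $r=m$. Then $\mu=((m-1)p,p,p-1,\dots,1)$. All nodes of $\la$ have height at most $p^2+1$, so $\la^R$ has $p$ rows. It suffices to find a restricted composition factor of $M(\mu)$ with $p+1$ rows. For $m=2$ we can take $\mu$ itself.

Let $m\geq3$, put $\mu'=(mp,p,\dots,1)$, and let $V$ be the natural module. In characteristic zero, tensoring the irreducible module for $\mu$ with $V^{\otimes p}$ gives a module of highest weight $\mu'-c$. By the third fact, $\ch M(\mu')$ is a multiple of $P_{\mu'}$. Since $(\mu')^R$ has $p+1$ rows, (D2) shows that $M(\mu)\otimes V^{\otimes p}$ has a restricted composition factor.

By the Steinberg tensor product theorem \cite{BK3}, tensoring a non-restricted irreducible polynomial module with $V$ gives no restricted factor. Hence $M(\mu)$ has a restricted factor $\tau$. This factor also occurs in $P_\mu$, so $\tau\trianglelefteq\mu^R$ by (D2). Therefore $\tau$ has $p+1$ rows.
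\end{proof}

\section{Restricted partitions}

\subsection{Tight partitions}
Call $\la$ \emph{ordered} if two conditions hold. First, it has no part divisible by $p$ other than possibly $p$. Second, in every partition obtained from $\la$ by a sequence of moves, no addable node lies in a lower row than a removable node of the same residue. Such partitions have no $0$-window $(1,0,1)$, so moves preserve being ordered.

\begin{lem}\label{tightmoves}
Moves preserve being tight, and being tight and not heavy. Tight partitions are ordered.
\end{lem}
\begin{proof}
Let $\la$ be tight. For $m\geq2$, a part $mp$ would give $\eta_m((m-1)p)<0<\eta_m(mp)$. A window $(1,0,1)$ at $kp$ would give $\eta_{2k}(kp)<0<\eta_{2k}(kp+1)$. So neither occurs.

The function $\eta_r$ is symmetric about $rp/2$, and an $i$-move preserves its sum over each $i$-window. After the move $\chi$ is monotone in the same direction on all $i$-windows, so $\eta_r$ does not take both signs on one of them. Hence a negative value followed by a positive value after the move comes from such a pair before it. Likewise no positive value of $\eta_3$ is created. A tight partition is heavy exactly when $\eta_3$ has a positive value, because $\eta_3(3p)<0$.

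Finally, suppose that a window $W'$ has a removable node and that a lower window $W$ of the same residue has an addable one. Then $W'-rp$ equals $W$ or $-W$ for some $r\geq1$, where for residue $0$ we choose $W$. For nonzero residue, $\eta_r$ equals $(-1,1)$ on $W'$. For residue $0$, the window $W'$ is $(0,0,1)$, $(0,1,0)$ or $(0,1,1)$, and $W$ is $(1,0,0)$, $(1,\frac12,0)$, $(0,1,0)$ or $(1,1,0)$. At most one of them has middle entry $1$, so again $\eta_r$ has a negative value before a positive one on $W'$. This contradicts tightness.
\end{proof}

\begin{lem}\label{bounds}
Let $\la$ be ordered. Put $c=2$ if $p$ is a part, and $c=1$ otherwise.
\begin{enumerate}
\item If $u>cp$ is a part, then $u-p$ is a part.
\item No two parts have sum $rp$ with $r\geq2c$.
\end{enumerate}
If $\la$ is tight and $p$ is a part, then $b$ or $p-b$ is a part for each $0<b<p$. Tight partitions are restricted.
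\end{lem}
\begin{proof}
For $r=1$ or $r$ even, put $u_r=\max(cp,rp/2)$. Then $\eta_r(u_r)<0$, and moves do not increase $u_r$. We claim that $\eta_r(u)\leq0$ for $u>u_r$. Take a counterexample with $u$ least, over all ordered partitions. Then $u$ is a part and $u\not\equiv0$. Let $W$ be the window containing $u-1$ and $u$.

Suppose $u\not\equiv1$. By minimality $\eta_r(u-1)\leq0$. If $\eta_r(u-1)<0$, then $W$ has a removable node, and $W-rp$ or its negative is a lower window with an addable node. This is impossible. If $\eta_r(u-1)=0$, one of the two moves makes $\eta_r(u-1)$ positive, contrary to minimality.

Suppose $u\equiv1$. Then $W$ is $(0,0,1)$. The window $W-rp$ ends in $0$ and is weakly increasing, so it is $(0,0,0)$. Hence $u-1\neq u_r$. In $\la^{-0}$ we then have $\eta_r(u-2)>0$ with $u-2>u_r$, again a contradiction.

The claim gives (1), and (2) for even $r$. For odd $r$, apply (1) to the larger part. If $\la$ is tight with part $p$, then $\eta_1(p)>0$, so $\eta_1\geq0$ between $p/2$ and $p$. Thus $b$ or $p-b$ is a part. Together with (1), this shows that tight partitions are restricted.
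\end{proof}

For $1\leq i\leq\ell$, read runner $i$ in order of absolute value:
\[
w_i=\big(\chi(i),\chi(i-p),\chi(i+p),\chi(i-2p),\dots\big).
\]
We omit the tail $0101\cdots$. For $1\leq i<\ell$, the moves $-i$ and $+i$ replace $(w_i,w_{i+1})$ by the digitwise $(\max,\min)$ and $(\min,\max)$, respectively. So digitwise comparable neighbours can be interchanged.

The move $-\ell$ changes each block $00$ of $w_\ell$ in positions $2k-1,2k$ to $11$, and $+\ell$ does the reverse. The move $-0$ changes the first digit of $w_1$ to $0$, and each block $11$ in positions $2k,2k+1$ to $00$. It has no other effect, unless $p$ is a part and positions $2,3$ are $10$. Put
\begin{gather*}
\w E=0011,\quad \w F=1101,\quad \w A=1001,\quad \w D=0001,\\
\w G=1110,\quad \w C=1010,\quad \w B=1011,\quad \w O=0000.
\end{gather*}
When $p$ is a part, we identify $\la$ with the sequence $w_1\cdots w_\ell$. A star denotes an arbitrary nonnegative power. The staircases $\delta_n$ with $p\leq n<2p$ are the sequences $\w B^*\w A^*$ and $\w B^*\w C^*$.

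\begin{prop}\label{list}
Let $\la$ be ordered and minimal. If $p$ is not a part, then $\la$ is empty or $\la=(\ell+j,\ell+j-1,\dots,\ell-j+1)$ with $1\leq j\leq\ell$. If $p$ is a part, then $\la$ has one of the forms
\[
\w E^*\w F^*\w A^*,\qquad \w E^*\w A^*\w D^*\w C^*\w C,\qquad \w E^*\w D^*\w G\w G^*\w C^*.
\]
\end{prop}
\begin{proof}
We first note a property of all ordered partitions.
\begin{itemize}
\item[$(*)$] If $i<i'$, there are no two positions at which $w_i$ reads $10$ and $w_{i'}$ reads $01$.
\end{itemize}
For $i'=i+1$ this follows from the definition. In general, take $i'-i$ least. The words in between read $00$ or $11$ there, so moves bring the two patterns next to each other.

Since $\la$ is ordered and minimal, every residue with a removable node has an addable node in the same row or a higher one. Thus $w_1\geq\dots\geq w_\ell$ when words are compared by their last differing digit.

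Suppose $\la_1=kp+i$ with $k\geq1$ and $1\leq i\leq\ell$. Comparing $w_1$ with $w_i$ shows that $kp+1$ is a part. Minimality at residue $0$ then forces $kp$ to be a part, so $k=1$ and $c=2$. Suppose $\la_1=kp-i$. Comparing $w_\ell$ with $w_i$ shows that $kp-\ell$ is a part, and minimality at residue $\ell$ shows that $kp-\ell-1$ is a part. So $k\leq c$ by Lemma \ref{bounds}(2). In all cases $\la_1<cp$.

If $c=1$, only two digits matter, and they are ordered $11>01>10>00$. Minimality excludes $w_1=11$ and $w_\ell=00$. This gives the first assertion.

If $c=2$, four digits matter. The conditions at residue $0$ exclude $w_1=1111$, $0111$, $1011$. Those at residue $\ell$ exclude $w_\ell=0010$, $1100$, $0100$, $1000$, $0000$ and $\w D$. So the words appear in the order
\[
\w E,\ \w F,\ 0101,\ \w A,\ \w D,\ \w G,\ 0110,\ \w C.
\]

Suppose that some word begins with $01$. By $(*)$, moves bring this beginning to $w_1$. Then $1$ and $p-1$ are not parts, so there is an addable $0$-node below the removable node at $p$. This is impossible.

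Next, $\w F$ and $\w C$ cannot both occur, by $(*)$ at positions $2,3$. Finally, if $\w G$ occurs, move the last $\w G$ past the copies of $\w C$ and apply $+\ell$ to obtain $0010$. By $(*)$ at positions $1,3$, neither $\w F$ nor $\w A$ occurs. The three forms follow.
\end{proof}

\begin{lem}\label{reach}
Each partition $\w E^*\w F^*\w A^*$ is obtained by moves from a staircase $\w B^*\w A^*$. Each partition $\w E^*\w D^*\w G^*\w C^*$, and each partition $\w E^*\w A^*\w D\w D^*\w C^*$, is obtained by moves from a staircase $\w B^*\w C^*$. A partition is ordered if and only if it is tight.
\end{lem}
\begin{proof}
Applying a $0$-move to the first word, or an $\ell$-move to the last word, gives the conversions
\begin{gather*}
\w B\xrightarrow{+\ell}1000\xrightarrow{-0}\w O\xrightarrow{-\ell}1111\xrightarrow{-0}\w D,\qquad \w B\xrightarrow{-0}\w E,\\
\w C\xrightarrow{-0}0010\xrightarrow{-\ell}\w G,\qquad \w A\xrightarrow{-0}\w D\xrightarrow{-\ell}\w F.
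\end{gather*}
Between conversions we transport a word past comparable ones. The words $\w O$ and $1111$ are comparable with all others, and digitwise
\begin{gather*}
\w A,\w C,\w E\leq\w B,\qquad \w C\leq\w G,\qquad \w A\leq\w F,\qquad \w D\leq\w A,\w B,\w E,\w F,\\
1000\leq\w A,\w B,\w C,\qquad 0010\leq\w B,\w C,\w G.
\end{gather*}

For the first family, convert copies of $\w A$ to $\w F$, and then each $\w B$ to $\w E$. For the second, convert copies of $\w B$ to $\w O$ and copies of $\w C$ to $\w G$. Then convert the remaining copies of $\w B$ to $\w E$, and each $\w O$ to $\w D$.

For the third family, first create the required copies of $\w O$, of which there is at least one. Convert a $\w B$ to $1000$ and place it just before the copies of $\w C$. Convert an $\w O$ to $\w D$ and place it just before $1000$. One move now turns $(\w D,1000)$ into $(\w A,\w O)$. Repeat this as often as needed, and finish as for the second family.

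A partition $\w B^*\w A^*\w C^*$ contains $1,\dots,p$. Its other parts form an initial segment of the integers between $p$ and $3p/2$, and an interval symmetric about $3p/2$. So $\eta_1$ is positive up to $p$ and nonpositive afterwards. The function $\eta_2$ is nonnegative below $2p$ and nonpositive afterwards. The function $\eta_3$ is positive on an initial segment and nonpositive afterwards, and $\eta_r\leq0$ for $r\geq4$. Hence such a partition is tight. It yields the corresponding $\w E^*\w A^*\w C^*$ by moves.

The partitions in Proposition \ref{list} without the part $p$ are clearly tight. By Lemma \ref{tightmoves}, all partitions in that proposition are tight, and so are all members of their Scopes classes.
\end{proof}

\subsection{Homogeneity}
\begin{thm}\label{restricted}
\begin{enumerate}
\item A restricted homogeneous partition with $h_p\leq1$ is tight.
\item A tight partition which is not heavy is homogeneous.
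\item If $\delta_n$ is homogeneous for $3p/2<n<2p$, then all tight partitions are homogeneous.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemmas \ref{moves}, \ref{ladder} and \ref{reach}, we only have to exclude a part $mp$ with $m\geq2$. Take a counterexample of least size. Every move which makes $\la$ smaller must destroy the part $mp$. So only $0$-nodes are removable, and the window at $mp$ is $(0,1,0)$. By Lemma \ref{ladder}(2), $\la_1=mp$. Since $\la$ is restricted, $jp+1$ is a part for $0\leq j<m$. Hence $jp-1$ is not a part for $1\leq j\leq m$.

Adjoin $0$ to $\la$. Let $v'>0$ be least such that neither $v'$ nor $mp-v'$ lies in $\la$; then $v'\leq p$. Let $v<v'$ be greatest such that both $v$ and $mp-v$ lie in $\la$; then $v\neq1,p-1$. Apply Lemma \ref{contract} with $u=mp-v$ and $u'=mp-v'$. The partition $\mu$ retains all the parts $jp+1$, so it is restricted. As $\mu\neq\la=\la^R$, this is a contradiction.

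(2), (3) We first show that $\la=\delta_{p+i}$ is homogeneous for $0\leq i\leq\ell$. Let $D(\mu)$ be a composition factor. Then $\mu_1\leq p+i$ and $h(\mu)\geq h(\la)$. For each $b$, the number of parts $\equiv b$ minus the number of parts $\equiv-b$ depends only on the content. So $\mu$ arises from $\la$ by replacements
\[
\{p-b,p+b\}\to\{p,p\}\quad(b\leq i),\qquad\{b,p-b\}\to\{p\}\quad(b\leq\ell).
\]
The second kind decreases the number of parts, so it does not occur.

Suppose that the first kind occurs, and take the least such $b$. Then $\mu$ contains $1,\dots,\ell$ and $p-b+1$, but not $p-b$. The last row of length $p-b+1$ therefore ends in a normal node of residue $b-1$. This gives $\eps_{b-1}(D(\mu))\geq1$ if $b>1$, and $\eps_0(D(\mu))\geq2$ if $b=1$. Both contradict Lemma \ref{moves}(1). Hence $\mu=\la$.

Now use induction on the size of a tight partition $\la$. We may assume that $\la$ is minimal and nonempty. The words $\w C$ and $\w G$ make $\la$ heavy. By Proposition \ref{list} and Lemma \ref{reach}, either $\la$ is obtained by moves from a staircase which is known or assumed to be homogeneous, or $\la$ is $(\ell+j,\dots,\ell-j+1)$ or $\w E^*\w A^*\w C^*$.

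In the last two cases $\eps_i(\la)\leq1$ for all $i$. Any composition factor $D$ has $\eps_i(D)=1$ for some $i$. Since $\la^{-i}$ is homogeneous by induction, $D$ is the only such factor. As $\la$ is ordered, (D1) gives $\eps_i(D(\la))=1$; the two extra nodes which the $p$-strict rule sees in a window $(1,1,1)$ cancel each other. Hence $D=D(\la)$.
\end{proof}

\section{Separated partitions}

\subsection{Raising the leading runner}
Let $\la=\nu+p\alpha$ be separated, with leading runner $a$. Let $g$ be the least positive integer $\equiv a$ which is not a part. Then $\nu$ is restricted, and $\la$ is restricted if and only if $\alpha=\emptyset$.

Let $i'$ be the residue of column $a+1$. The function $\chi$ is decreasing on every $i'$-window, so $\la^{+i'}$ is obtained by a Scopes move. This move shifts the leading runner up by one step, or by two steps with a new part $1$ if $a=p-1$. The result is separated, with the same $\alpha$. We call this \emph{raising}; it acts on $\nu$ in the same way. After $p-1$ raisings the parts off the leading runner return to their places.

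\begin{lem}\label{sepscopes}
Scopes moves preserve the class of non-restricted separated partitions.
\end{lem}
\begin{proof}
A move whose windows avoid runner $a$ keeps the other parts below $g$ and off the runners $\pm a$. The residue $i'$ was treated above. For the residue of column $a$, the first row has a removable node. So a Scopes move requires that the window of $g$ have no addable node. It then shifts the leading runner down, and the other parts remain below the shifted $g$.
\end{proof}

Let $m$ be the number of parts $\equiv a$, and put $\kappa=(a+(m-1)p,\dots,a+p,a)$. After enough raisings there is a row $j$ with $\la_j=\nu_j=\kappa_j>0$ such that the rows $1,\dots,j$ lie on runner $a$. We then call $\la$ \emph{stable}. In this case
\begin{equation}\label{split}
[\la/\kappa]=[\nu/\kappa]*Y_\alpha,\qquad Y_\alpha:=[(\kappa+p\alpha)/\kappa].
\end{equation}

\begin{lem}\label{skew}
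A stable $\la$ is homogeneous if and only if $[\la/\kappa]$ is homogeneous.
\end{lem}
\begin{proof}
Let $\theta(\sigma)$ be the number of parts of $\sigma$ which are $\equiv a$ minus the number which are $\equiv-a$. It is an additive function of the residues of the nodes. If $\theta(\sigma)\geq m$, then $\sigma\supseteq\kappa$. If $\sigma\subseteq\la$, then $\theta(\sigma)\leq m$, since $\la_j=\kappa_j$.

Let $D(\mu)$ be a composition factor of $S(\la)$. Then $\theta(\mu)=m$, so $\mu\supseteq\kappa$. Note that $\kappa$ is the set of all nodes of height at most $a+mp$, which is a union of ladders. In a restricted partition, the nodes of the last ladder lie at the ends of the last rows. The rightmost of them is normal, and its removal leaves a restricted partition. Repeated use of (D3) shows that $D(\mu)$ has a word with a prefix of content $\cont\kappa$.

This prefix is a shortest one with maximal $\theta$. By Lemma \ref{face}, the corresponding part of $D(\mu)$ is $S(\kappa)\circledast L_\mu$ with $L_\mu$ irreducible, and $L_\mu$ determines $\mu$. The corresponding part of $[\la]$ is $[\kappa]\otimes[\la/\kappa]$. So the $L_\mu$ are exactly the constituents of $[\la/\kappa]$.
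\end{proof}

\subsection{The Carter condition}
For $0\leq j<\ell$ and $r\geq1$, define the Gelfand--Graev word
\[
\mathbf g^{r,j}=\ell^{\,r}(\ell-1)^{2r}\cdots(j+1)^{2r}\,j^r\cdots1^r\,0^{2r}\,1^r\cdots j^r.
\]
The \emph{reduced coefficient} of $\mathbf g^{r_1,j_1}\cdots\mathbf g^{r_s,j_s}$ in a character is its coefficient divided by the factorials of all the displayed exponents. We use the following result, transferred to $\mathfrak H_{dp}$ by \cite{KKT}. Recall that runner $\ell$ is the longest runner of a Rouquier bar core.

\begin{thm}[\cite{KL,K2}]\label{kle}
The irreducible imaginary cuspidal $\mathfrak H_{dp}$-modules are labelled by the $\ell$-multipartitions $(\beta^0,\dots,\beta^{\ell-1})$ of $d$. Up to a positive factor depending only on $d$, the reduced coefficient of $\mathbf g^{r_1,j_1}\cdots\mathbf g^{r_s,j_s}$ in such a module is the product over $j$ of the multiplicities of the weight $(r_t)_{j_t=j}$ in the irreducible $GL_d(\K)$-module of highest weight $\beta^j$. If $\rho$ is a $d$-Rouquier bar core and $\sigma$ has core $\rho$ and weight $d$, then all constituents of $[\sigma/\rho]$ are imaginary cuspidal.
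\end{thm}

\begin{lem}\label{carter}
$Y_\alpha$ is homogeneous if and only if $\alpha$ is $p$-Carter.
\end{lem}
\begin{proof}
By Lemma \ref{skew} for $\kappa+p\alpha$, and raising, we may assume $a=\ell$. Put $d=|\alpha|$. Then $Y_\alpha=[(\rho+p\alpha)/\rho]$ for a $d$-Rouquier bar core $\rho$ whose runner $\ell$ is long enough.

Start from $\kappa+p\beta$ with $\beta\subseteq\alpha$, and add nodes of $\kappa+p\alpha$. After $r$ nodes of residue $\ell$, only $r$ nodes of residue $\ell-1$ can be added. So $\mathbf g^{r,j}$ cannot be added for $j<\ell-1$. The word $\mathbf g^{r,\ell-1}$ lengthens $r$ distinct rows by $p$. It therefore adds a vertical strip of size $r$ to $\beta$, and it does so with reduced coefficient $2^{-r}$.

Thus the reduced coefficients of $Y_\alpha$ are $2^{-d}$ times the weight multiplicities of the Weyl module of highest weight $\alpha'$. By Theorem \ref{kle}, the constituents of $Y_\alpha$ correspond to the composition factors of this Weyl module. By Carter's criterion \cite[Ch.~5]{Ma}, the Weyl module is irreducible exactly when $\alpha$ is $p$-Carter.
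\end{proof}

\begin{thm}\label{factor}
A separated partition $\la=\nu+p\alpha$ is homogeneous if and only if $\nu$ is homogeneous and $\alpha$ is $p$-Carter.
\end{thm}
\begin{proof}
We may assume that $\la$ is stable. Necessity follows from \eqref{split} and Lemmas \ref{product}(1), \ref{skew} and \ref{carter}.

For sufficiency, delete the runners $\pm a$ and renumber the remaining positions. The parts off the leading runner give a strict partition which is unchanged by raising. We use induction on its size. If it is empty, we apply Lemmas \ref{skew} and \ref{carter}.

Otherwise, raise until $a=\ell$, and let $x$ be the least part off the leading runner. If $x\equiv\ell+2$, raise further until $a=p-1$; this part then becomes $\equiv\ell+1$. Because $\ell\geq2$, in both cases it has a removable node of a residue $i$ whose windows avoid the runners $\pm a$.

Now $\nu^{-i}$ is homogeneous, so $\la^{-i}=\nu^{-i}+p\alpha$ is homogeneous by induction. Let $L$ and $Y$ be the irreducible modules occurring in $[\nu/\kappa]$ and $Y_\alpha$. Then $L'=\tilde e_i^{\eps_i(L)}L$ is the one occurring in $[\nu^{-i}/\kappa]$. By Lemma \ref{product}(2), $Y\circ L'$ is irreducible.

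The words of $Y$ begin with the residue of column $a+1$ and end with that of column $a$. Their content is a multiple of the null root. So Lemma \ref{product}(3) shows that $Y\circ L$ is irreducible, and we conclude by \eqref{split} and Lemma \ref{skew}.
\end{proof}

\section{Non-restricted partitions}

\subsection{Parts on opposite runners}
\begin{lem}\label{slide}
Let $z=\la_1\not\equiv0$, and suppose that $z-1,z-2,z-3$ are not parts. Suppose that $v\equiv-z$ is a part and that the node following it in its row is addable. Then $\la$ is not homogeneous.
\end{lem}
\begin{proof}
We use induction on $v$. For the induction we assume only that $z-1$ is not a part, unless $z\equiv1$ or $z\equiv\ell+1$. Suppose that $\la$ is homogeneous. Let $i$ and $i'$ be the residues of the columns $z$ and $z+1$. They are also the residues of the columns $v+1$ and $v$. Let $v$ be in row $r$.

Suppose first that $(r,v)$ is removable. By Lemma \ref{ladder}, the ladders of
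\[
(1,z),\quad(r,v+1),\quad(r,v),\quad(1,z+1)
\]
are weakly decreasing. This is impossible, since $z\not\equiv0$. So the $i'$-window of $v$ consists of parts.

If $z\not\equiv\ell,-1$, apply $+i'$ and then $+i$. The first part becomes $z+1$, the integer $v-1$ is still a part, and $z$ and $v$ are not parts. So induction applies to $(z+1,v-1)$.

Let $z\equiv\ell$, and put $j=\ell-1$ and $J=\{j,\ell\}$. The $J$-window of $z$ is $(0,1,0,0)$, and that of $v$ is $(\ast,1,1,0)$. If $\ast=0$, the product of their characters is
\[
j*\ell j=j\ell j+2\,\ell jj.
\]
The two summands are the characters of the windows $(0,0,0,1)$ and $(0,1,0,1)$. They are effective and not proportional, contrary to Corollary \ref{windows}. If $\ast=1$, apply $+\ell,+j,+\ell$, and use induction for $(z+2,v-2)$.

Let $z\equiv-1$, and put $J=\{0,1\}$. The two windows are $(0,1,0,0,0)$ and $(\ast,1,1,1,0)$. If $\ast=0$, the product is
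\[
1*001=1001+(0101+2\cdot0011).
\]
The two summands are the characters of $(0,0,0,0,1)$ and $(0,1,0,0,1)$, and we again have a contradiction. If $\ast=1$, apply $+0,+1,+0$, and use induction for $(z+3,v-3)$.

In no case is the new first part $\equiv1$ or $\ell+1$, so the weaker hypothesis suffices.
\end{proof}

\subsection{Reduction to the separated case}
\begin{thm}\label{nonres}
Let $\la$ be homogeneous and not restricted, with $h_p(\la)\leq1$. Then $\la=(mp)$ for some $m$, or $\la$ is separated.
\end{thm}
\begin{proof}
Call a part $z\geq p$ \emph{detached} if none of $z-p,\dots,z-1$ is a part. A strict partition with $h_p\leq1$ is non-restricted exactly when it has a detached part. Call a partition \emph{good} if it is tight, or if it is non-restricted and separated with $\nu$ tight. By Lemmas \ref{tightmoves} and \ref{bounds}, a good partition $\sigma$ has the following properties.
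\begin{itemize}
\item[(G1)] If $\sigma$ has a detached part $z$, then $\sigma$ is separated and $z$ is on the leading runner.
\item[(G2)] Suppose that $u>p$ is a part and $u-p$ is not. Then either $u$ is on the leading runner and so is every part above $u-p$, or $p$ is a part and $u<2p$.
\item[(G3)] The only possible part divisible by $p$ is $p$. If it occurs, then $b$ or $p-b$ is a part for all $0<b<p$.
\end{itemize}

Take a counterexample of least weight. The partition $(mp)$ has no Scopes move, and it is not the result of a move applied to another partition. By Lemmas \ref{moves} and \ref{sepscopes}, the whole Scopes class consists of counterexamples. By Theorems \ref{restricted} and \ref{factor}, \emph{a move at a wall of any member of the class gives a good partition}.

\medskip
\textbf{Case 1: some member of the class has a detached part $y=mp$.}
Moves of nonzero residue keep $y$ detached, so by (G1) they are never at a wall. Let $n_j$ be the number of parts strictly between $jp$ and $(j+1)p$; thus $n_{m-1}=0$. The class contains a partition $\la$ in which these parts are as small as possible for every $j$, and a partition $\la^*$ in which they are as large as possible.

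We claim that $n_m=0$. If $n_m=p-1$, then $0$ is a wall of $\la$. If $0<n_m<p-1$, then on the way from $\la$ to $\la^*$ we meet a partition containing $y+2$ but not $y+1$, and $0$ is a wall of it. In either case the move $-0$ gives a good partition which contains $y-1$ and $y+2$, but neither $y-p+2$ nor $y-2$. This contradicts (G2) and (G3).

So $y$ has both a removable and an addable $0$-node. Put $H_j=j+\#\{\text{parts}>jp\}$ and $H=H_m+1$. The two nodes at $y$ lie in the ladder of height $Hp$. Lemma \ref{ladder}, applied to $\la$ and $\la^*$, gives
\[
n_j>0\ \Longrightarrow\ H_j\geq H>H_{j+1},\qquad n_0<p-1\ \Longrightarrow\ H>H_0.
\]
Since $H_{j+1}=H_j+1-n_j$ for $j\neq m-1$, no $n_j$ equals $1$. Also $n_0\in\{0,p-1\}$.

Suppose that $n_j\geq2$ for some $j\geq1$, and take $j$ least. The good partition $(\la^*)^{-0}$ contains $(j+1)p-2$ and $(j+1)p-1$, and has no part divisible by $p$. By (G2) it contains $jp-2$. Hence $j=1$ and $n_0=p-1$, so $\la$ has a window $(1,0,1)$. This is impossible.

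Therefore $\la=(mp)$, or $\la=(mp,p-1,\dots,1)$ with $m\geq2$ and $p=H_0\geq H=m+1$. The latter is excluded by Lemma \ref{contract}.

\medskip
\textbf{Case 2: no member of the class has a detached part divisible by $p$.}
Take $\la$ minimal in the class. Let $z$ be its least detached part, and let $z\equiv a$ with $0<a<p$. Let $i$ be the residue of column $z$. Then $i$ is a wall, so $\sigma=\la^{-i}$ is good.

The part $z$ becomes $z'=z-1$, or $z'=z-2$ if $a=1$. No part of $\sigma$ lies strictly between $z'-p$ and $z'$, except possibly $p$ when $z'=2p-1$. Hence, if $\sigma$ is not tight, its leading runner is that of $z'$.

\emph{Step 1: all parts of $\la$ above $z$ are $\equiv a$.}
Suppose that $u>z'$ is the least part of $\sigma$ with $u\not\equiv z'$. Then $u>p$, and $u-p$ is not a part. By (G2), $p$ is a part and $u<2p$. This forces $z'=p-1$ and $z=p+1$, in which case $p$ is not a part of $\sigma$. So no such $u$ exists.

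Consequently, a part $u>z$ of $\la$ with $u\not\equiv a$ is alone in an $i$-window which meets runner $a$, and $u-1$ is not a part. If $u\not\equiv0$, then $u$ has a removable node of a residue $j\neq i$. In the good partition $\la^{-j}$, the part $z$ is still detached, and there is a larger part off its runner. This contradicts (G1) and (G2).

If $u\equiv0$, then $a=1$ and $u\geq2p$. By (G3), $\la^{+1}$ is in the Scopes class. Its window at $u$ is $(0,1,0)$, so $(\la^{+1})^{-0}$ is good. This partition has the detached part $z+1$ and the larger part $u-1\not\equiv z+1$, which is again a contradiction.

\emph{Step 2: no part of $\la$ is $\equiv-a$.}
Suppose that $v$ is the largest such part, so that $v<z-p$. By Lemma \ref{slide}, the $i$-window of $v$ consists of parts. Its largest element $v_1$ is a part of $\sigma$, with $v_1<z-p$ and $z'+v_1=z+v\equiv0$. So $\sigma$ is tight.

If $a=1$, then $v_1\geq p+1$ and $z'+v_1\geq4p$, contrary to Lemma \ref{bounds}. So $a\neq1$. The same lemma now shows that $p$ is a part, that $z=\la_1>2p$, that $z+v=3p$, and that $z-p-1$ is a part of $\la$.

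Neither $z-p$ nor $v+p$ is a part. Let $u'<z$ be greatest such that neither $u'$ nor $3p-u'$ is a part. Then $u'>3p/2$ and $z-p\leq u'\leq z-2$. Lemma \ref{contract} applies with $r=3$ and $u=z$.

The resulting $\mu$ has first part $u'$ and contains $z-p-1$. It has lost only $z$ and $v$, while $v+1<p$ remains. So $\mu$ is restricted. But $\la^R\supseteq\sigma$ has first part at least $z-1$, so $\mu\neq\la^R$. This contradicts homogeneity.

\emph{Step 3: an inequality.}
Let $0<g<\la_1$ with $g\equiv a$, and suppose that $g$ is not a part. Let $N(g)$ be the number of parts larger than $g$. We claim that
\begin{equation}\label{shallow}
g+pN(g)\leq\la_1.
\end{equation}
This is clear if all those parts are $\equiv a$. If the node $(N(g)+1,g)$ is addable, it follows from Lemma \ref{ladder}.

In the remaining case, $g\neq1$, the $i$-window of $g$ has no part, and there is a part $u>g$ off runner $a$. Then the runner of $z'$ in $\sigma$ has a positive non-part below $z'$. If $\sigma$ is tight, (G2) and (G3) give a part of $\sigma$ which is $\equiv-z'$. This implies that $\la$ has a part $\equiv-a$, contrary to Step 2. If $\sigma$ is separated, then the least part of $\la$ above $g$ is detached. It is at most $u<z$, contrary to the choice of $z$.

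\emph{Step 4: conclusion.}
Let $i'$ be the residue of column $\la_1+1$. By Step 2, a removable $i'$-node could only lie in the window of some $g$ as in Step 3. Lemma \ref{ladder} would then give $g+pN(g)\geq\la_1+p$, contrary to \eqref{shallow}. So $+i'$ is a Scopes move, and it shifts runner $a$ up. It preserves the numbers $N(g)$, the inequalities \eqref{shallow} and the conclusion of Step 2. We can therefore repeat it indefinitely.

The parts off the moving runner return to their places after every $p-1$ steps. So eventually all $N(g)$ parts above the shifted $g$ lie on the moving runner. As $N(g)$ is constant, this was already true for $\la$. Since $z-p$ is one of the integers $g$, it follows that $\la$ is separated. This is the final contradiction.
\end{proof}

\section{Double covers}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorems \ref{restricted}(1), \ref{factor} and \ref{nonres}. The character $[(mp)]$ is a single word, so $(mp)$ is homogeneous. The rest of (2) follows from Theorems \ref{restricted}(2) and \ref{factor}. The staircases in (3) are tight and heavy, so (3) follows from Theorems \ref{restricted}(3) and \ref{factor}.
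\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The superalgebra $\mathcal Y_n$ is the tensor product of a Clifford superalgebra and the twisted group superalgebra of $\mathfrak S_n$. Let $S$ and $D$ be the modules for the latter which correspond to $S(\la)$ and $D(\la^R)$. Let $x,y\in\{0,1\}$ be the parities of $n-h(\la)$ and $n-h(\la)+h_p(\la)$. Then $S$ comes from a module of type $\mathtt Q$ exactly when $x=1$, and $D$ has type $\mathtt Q$ exactly when $y=1$. By \cite{BK4},
\[
[S:D]=2^{(h_p(\la)+x-y)/2}.
\]

An irreducible module of type $\mathtt M$ is irreducible for $\tilde{\mathfrak S}_n$. One of type $\mathtt Q$ is a sum of two irreducibles which differ by the sign representation. In both cases it is a sum of two irreducibles for $\tilde{\mathfrak A}_n$, which are conjugate or isomorphic. So an irreducible reduction forces $\la$ to be homogeneous.

If $\la$ is homogeneous, the reduction has length $2^{(h_p(\la)-x+y)/2}$ for $\tilde{\mathfrak S}_n$ and length $2^{(h_p(\la)+x-y)/2}$ for $\tilde{\mathfrak A}_n$. These equal $1$ exactly in the stated cases.
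\end{proof}

By Theorem \ref{main}(3), a positive answer to the following question would make the list exact for the prime $p$.

\begin{question}
Is $\delta_n$ homogeneous for $3p/2<n<2p$?
\end{question}

\end{document}
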